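\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\BP}{\mathcal{BP}}
\newcommand{\CBP}{\mathcal{CBP}}
\newcommand{\NBP}{\mathcal{NBP}}
\newcommand{\inv}{\langle-1\rangle}

\title{Enumeration of bipartite blocks by cutting off end blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gainer-Dewar and Gessel that determines the species of bipartite blocks, and hence the number of unlabeled bipartite blocks of each order. The exponential formula gives the cycle index of connected bipartite graphs as a single M\"obius sum. One bijection, which cuts the end blocks off a graph, then gives both functional equations for blocks. The proof needs no $\Gamma$-species or quotient species, no recursive decomposition of rooted graphs, and no dissymmetry theorem or center of a tree.
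\end{abstract}

\section{Introduction}
A graph is \emph{bipartite} if its vertices can be colored white and black so that adjacent vertices differ in color; equipped with such a coloring, it is \emph{bicolored}. A graph is \emph{nonseparable} if it is connected, has at least two vertices, and has no cutvertex. The \emph{blocks} of a graph are its maximal nonseparable subgraphs, and a nonseparable bipartite graph is called a \emph{bipartite block}.

Unlabeled bicolored graphs were counted by Harary \cite{harary}, unlabeled bipartite graphs by Harary and Prins \cite{hp} and by Hanlon \cite{hanlon}, and labeled bipartite blocks by Harary and Robinson \cite{hr}. Gainer-Dewar and Gessel \cite{gg} settled the case of unlabeled bipartite blocks. They computed the cycle index of the species $\CBP$ of connected bipartite graphs, and showed that the species $\NBP$ of bipartite blocks is given by
\begin{equation}\label{eq:intro}
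 \NBP=\CBP(Q)+X\cdot\NBP'-X,\qquad \E(\NBP')=X/Q,\qquad\text{where } Q=\CBP^{\bullet\inv}.
\end{equation}

Their proof has two stages. The first passes from bicolored graphs to $\CBP$ by means of Henderson's plethysm for species with a group action \cite{henderson} and a Burnside lemma for quotient species. The second quotes two general identities for blocks from Bergeron, Labelle, and Leroux \cite[\S4.2]{bll}, which go back to Robinson \cite{robinson}. The simplest proof of those identities known to us is the one in \cite{bll} and \cite{leroux}. It decomposes connected graphs rooted at a vertex, at a block, and at an incident vertex and block. It then relates these three species to unrooted graphs by the dissymmetry theorem, which rests on the center of the block-cutpoint tree, and finally inverts the resulting equations.

We replace the whole second stage by one bijection. The idea is that, apart from single vertices and single blocks, every connected graph has an end block attached at a well-defined vertex, so it should cancel in an inclusion-exclusion over sets of end blocks. Lemma~\ref{lem:cut} makes this precise as an isomorphism of two-sort species. The first equation of \eqref{eq:intro} is a specialization of that isomorphism, and the second is the same specialization of its derivative. In the first stage we apply the ordinary exponential formula to graphs with an automorphism and take a combination in which the unwanted terms cancel.

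The closest earlier argument is that of Gessel and Li \cite[\S3]{gl}. They count graphs without vertices of degree one by giving such vertices a second sort $Y$ and then setting $Y=-X$; see Wright \cite{wright} for the labeled formula and \cite[\S5.2]{hmpt} for other classes of graphs. We owe this device to them. Our contribution is to apply it to end blocks of every shape at once, and to observe that it then yields both block identities; we have not found this in the literature. The count of bicolored graphs in Section~\ref{s:bc} is the classical one of \cite{harary,gg}, and the grouping of components in Section~\ref{s:cbp} is the usual one of P\'olya theory, in the spirit of \cite{hanlon}.

The main result is Theorem~\ref{thm:main}. It is proved for species, not only for their cycle indices. The only enumerative results we quote are the general rules in Section~\ref{s:species}, none of which concerns graphs.

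\section{The theory of species}\label{s:species}
\subsection{Introduction}
We use the notation of \cite{bll}. Thus $X$ is the species of singletons, $\E$ is the species of sets, $F'[A]=F[A\cup\{*\}]$, and $F^\bullet=XF'$.

A \emph{symmetry} of a species $F$ is an $F$-structure together with one of its automorphisms $\sigma$. Its weight is $p_1^{\sigma_1}p_2^{\sigma_2}\cdots$, where $\sigma_i$ is the number of $i$-cycles of $\sigma$. The \emph{cycle index} $Z_F$ is the exponential generating function for symmetries: the sum over $n$ of $1/n!$ times the total weight of the symmetries on $\{1,\dots,n\}$. Unlabeled $F$-structures are counted by $Z_F(x,x^2,x^3,\dots)$, and $Z_{F^\bullet}=p_1\,\partial Z_F/\partial p_1$.

For series $f$ and $g$ in the $p_i$, with $g$ having no constant term, we write
\[
 f^{[k]}=f(p_k,p_{2k},p_{3k},\dots),\qquad f\circ g=f(g^{[1]},g^{[2]},g^{[3]},\dots).
\]
For a partition $\lambda$ of $n$, we write $p_\lambda=\prod_i p_{\lambda_i}$, and $n!/z_\lambda$ is the number of permutations of cycle type $\lambda$.

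We will need the \emph{exponential formula} \cite[\S5.1]{stanley}: if weighted labeled objects have exponential generating function $f$, then sets of such objects, weighted multiplicatively, have exponential generating function $\exp f$.

\subsection{Two-sort and virtual species}
A two-sort species $F(X,Y)$ builds structures on two kinds of elements, and its partial derivatives obey the chain rule \cite[\S2.4]{bll}. A \emph{virtual species} is a formal difference of species. We use the following standard facts \cite{joyal,yeh}, \cite[\S2.5]{bll}.
\begin{enumerate}
\item Virtual species, in one or several sorts, form a commutative ring. Substitution of virtual species without constant term is associative and respects sums and products. Moreover $\E(-F)=1/\E(F)$.
\item A virtual species $F=X+(\text{terms of higher degree})$ has a unique two-sided compositional inverse $F^{\inv}$.
\item The map $F\mapsto Z_F$ respects sums and products, and $Z_{F(G)}=Z_F\circ Z_G$. The virtual species $\Omega=(\E-1)^{\inv}$ has cycle index $\sum_{k\ge1}\frac{\mu(k)}{k}\log(1+p_k)$, where $\mu$ is the M\"obius function.
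\end{enumerate}

\section{The species of bipartite blocks}
\subsection{Introduction}
In Sections~\ref{s:bc} and~\ref{s:cbp} we find the cycle index of $\CBP$. In Section~\ref{s:blocks}, which is independent of them, we pass from connected graphs to blocks. By a \emph{coloring} we always mean a proper coloring in white and black.

\subsection{Bicolored graphs}\label{s:bc}
Consider triples consisting of a graph (possibly empty), an automorphism $\sigma$, and a coloring, weighted by the cycles of $\sigma$ as above. Let $U$ be the exponential generating function for the triples in which $\sigma$ preserves the colors, and $V$ for those in which it reverses them.

Choose $\sigma$ and the colors first. The edge set is then an arbitrary union of $\sigma$-orbits of white-black pairs. Number the vertices consecutively along each cycle. For vertices $i$ and $j$ in different cycles, of lengths $a$ and $b$, the Chinese remainder theorem shows that the orbits of pairs correspond to the values of $i-j$ modulo $\gcd(a,b)$.

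If $\sigma$ preserves colors, then each cycle is white or black, and a white $a$-cycle and a black $b$-cycle contribute $\gcd(a,b)$ orbits. On $n$ vertices there are $n!/(z_\alpha z_\beta)$ choices of $\sigma$ and the colors for which the white cycles have type $\alpha$ and the black cycles have type $\beta$.

If $\sigma$ reverses colors, then its cycle type has the form $2\lambda=(2\lambda_1,\dots,2\lambda_l)$, and there are $2^l n!/z_{2\lambda}=n!/z_\lambda$ choices of $\sigma$ and the colors. Start the numbering of each cycle at a white vertex, so that a pair is white-black just when $i-j$ is odd. Cycles of lengths $2a$ and $2b$ then contribute $\gcd(a,b)$ orbits. Inside a cycle of length $2a$, an orbit is specified by an odd distance between $1$ and $a$, which gives $\lceil a/2\rceil$ orbits. This proves the following formulas.

\begin{theorem}\label{thm:bc}
With sums over all partitions, including the empty one,
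\[
 U=\sum_{\alpha,\beta}2^{\sum_{i,j}\gcd(\alpha_i,\beta_j)}\,\frac{p_\alpha p_\beta}{z_\alpha z_\beta},
 \qquad
 V=\sum_{\lambda}2^{\sum_i\lceil\lambda_i/2\rceil+\sum_{i<j}\gcd(\lambda_i,\lambda_j)}\,\frac{p_{2\lambda}}{z_\lambda}.
\]
\end{theorem}

\subsection{Connected bipartite graphs}\label{s:cbp}
A connected bipartite graph has two colorings, and an automorphism either preserves both or reverses both. Split the cycle index accordingly as $Z_{\CBP}=Z_++Z_-$.

Call a symmetry $(G,\sigma)$ of a bipartite graph \emph{cyclic of length $k$} if $G$ has $k$ components and $\sigma$ permutes them in a single cycle. Give it the sign $+$ or $-$ according as $\sigma^k$ preserves or reverses the colorings of a component $H$; this does not depend on $H$. Every symmetry is uniquely a set of cyclic ones.

Mark one of the $k$ components, $H$, and let it have $n$ vertices. The marked symmetry is specified by a division of the $kn$ vertices into $n$ lists $(v,\sigma v,\dots,\sigma^{k-1}v)$ with $v\in H$, together with the symmetry $(H,\sigma^k)$ on the first entries of the lists. There are $(kn)!/n!$ such divisions, and each $j$-cycle of $\sigma^k$ on $H$ gives a $kj$-cycle of $\sigma$. So the cyclic symmetries of length $k$ and sign $\pm$ have exponential generating function $Z_\pm^{[k]}/k$.

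Now carry one of the two colorings of $H$ around the cycle of components. It extends, uniquely, to a coloring preserved by $\sigma$ just when the sign is $+$, and to a coloring reversed by $\sigma$ just when the sign is $(-1)^k$. The exponential formula therefore gives
\[
 \log U=2\sum_{k\ge1}\frac{Z_+^{[k]}}{k},\qquad
 \log V=2\sum_{k\text{ even}}\frac{Z_+^{[k]}}{k}+2\sum_{k\text{ odd}}\frac{Z_-^{[k]}}{k}.
\]
The terms with $k$ even in these two formulas add up to $\log U^{[2]}$. Hence
\[
 \log\frac{UV}{U^{[2]}}=2\sum_{k\text{ odd}}\frac{Z_{\CBP}^{[k]}}{k}.
\]
Every divisor of an odd number is odd, so M\"obius inversion yields the cycle index.

\begin{theorem}\label{thm:cbp}
Let $W=UV/U^{[2]}$, with $U$ and $V$ as in Theorem~\ref{thm:bc}. Then
\begin{equation}\label{eq:cbp}
 Z_{\CBP}=\frac12\sum_{k\ \mathrm{odd}}\frac{\mu(k)}{k}\log W^{[k]}.
\end{equation}
\end{theorem}

The species of all bipartite graphs is $\BP=\E(\CBP)$, so $Z_{\BP}=Z_{\E}\circ Z_{\CBP}$. The expression for $Z_{\CBP}$ in \cite{gg}, when its plethysm is written out, is
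\[
 \frac12\biggl(\sum_{k\ge1}\frac{\mu(k)}k\log U^{[k]}+\sum_{k\text{ odd}}\frac{\mu(k)}k\log V^{[k]}+\sum_{k\text{ even}}\frac{\mu(k)}k\log U^{[k]}\biggr).
\]
This is \eqref{eq:cbp}, because $\mu(2k)$ is $-\mu(k)$ for odd $k$ and $0$ for even $k$.

\subsection{Nonseparable graphs}\label{s:blocks}
Let $B$ be any species of nonseparable graphs, and let $C$ be the species of connected graphs whose blocks all lie in $B$. The one-vertex graph has no blocks, so it belongs to $C$. It does not belong to $B$, so $B'$ has no constant term.

\begin{definition}
A \emph{tagged graph} is a $C$-graph, with vertices of sort $X$, together with a set of \emph{tags} of sort $Y$, each attached to one vertex. Tagged graphs form the species $C(X\E(Y))$. A block $K$ of a tagged graph is an \emph{end}, \emph{at} the vertex $v\in K$, if no vertex of $K$ other than $v$ carries a tag or lies in another block. We write $D(X,Y)$ for the species of tagged graphs with no ends.
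\end{definition}

\subsubsection{Graphs with at most one tag}
Let $G$ be a tagged graph with at least two vertices and at most one tag. We check the familiar fact that $G$ has an end. Let $r$ be the tagged vertex, or any vertex if there is no tag. Consider pairs $(v,S)$ in which $v$ is a vertex and $S$ is a component of $G-v$ not containing $r$; such pairs exist, with $v=r$. Choose one with $S$ smallest, and let $K$ be the subgraph induced by $S$ and $v$.

Both $K$ and $K-v=S$ are connected. If some $w\in S$ were a cutvertex of $K$, then a component of $K-w$ avoiding $v$ would be a component of $G-w$ properly contained in $S$, contrary to minimality. So $K$ is nonseparable. Any block $L$ that meets $S$ lies inside $K$, since $L-v$ is connected. Thus $K$ is a block, it is the only block meeting $S$, and it is an end at $v$.

A one-vertex graph has no ends, so we have shown the following.

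\begin{lemma}\label{lem:low}
$D(X,Y)=X+XY+(\text{terms of degree at least $2$ in $Y$})$.
\end{lemma}

\subsubsection{Cutting off the ends}
A structure of the species $D(X,Y+B'(X))$ is a tagged graph $H$ with no ends, in which some of the tags have been replaced by $B'$-structures. \emph{Glue} each of these $B'$-structures to $H$, identifying its vertex $*$ with the vertex that carried it. The result is a tagged graph $G$ whose blocks are those of $H$ and the glued ones. Gluing merely turns some tags at a vertex into blocks at that vertex, so
\begin{equation}\label{eq:obs}
 \text{a block of $H$ is an end of $G$ if and only if it is an end of $H$.}
\end{equation}
As $H$ has no ends, the ends of $G$ are exactly the glued blocks. We now find all the ways in which a given tagged graph $G$ arises.

If $G$ is a single block with no tags, then that block is an end, so $H$ is a single vertex, which may be any vertex of $G$. These graphs $G$ form the species $B$, and the structures producing them form the species $XB'$.

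Suppose $G$ is any other tagged graph, and let $K$ be an end at $v$. Then $v$ carries a tag or lies in another block, for otherwise connectedness would force $G$ to be $K$ with no tags. Hence $K$ determines $v$, and any other end containing $v$ is also an end at $v$. We can therefore cut off all the ends at once: for each end $K$ at $v$, delete $K-v$ and attach to $v$ a tag that holds $K$ as a $B'$-structure. The remaining tagged graph $H$ is connected, its blocks are the other blocks of $G$, and gluing restores $G$. By \eqref{eq:obs}, which holds for any $H$, it has no ends. Since the glued blocks and their points of attachment are forced, $G$ arises exactly once.

Gluing commutes with relabeling, so we have an isomorphism of species.

\begin{lemma}\label{lem:cut}
\begin{equation}\label{eq:cut}
 C(X\E(Y))+XB'(X)=D\bigl(X,\,Y+B'(X)\bigr)+B(X).
\end{equation}
\end{lemma}

\subsubsection{The functional equations}
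Differentiating \eqref{eq:cut} with respect to $Y$, and using $\E'=\E$, gives
\begin{equation}\label{eq:dcut}
 C^\bullet(X\E(Y))=\frac{\partial D}{\partial Y}\bigl(X,\,Y+B'(X)\bigr).
\end{equation}
Put $Y=-B'(X)$ in \eqref{eq:cut} and \eqref{eq:dcut}, and write $Q=X\E(-B')$. By Lemma~\ref{lem:low}, both $D(X,0)$ and $\frac{\partial D}{\partial Y}(X,0)$ equal $X$. We obtain
\[
 C(Q)+XB'=X+B\qquad\text{and}\qquad C^\bullet(Q)=X.
\]
The second equation identifies $Q$ as $C^{\bullet\inv}$, and $\E(B')=X/Q$ by the definition of $Q$. So we have proved the two block identities of \cite[\S4.2]{bll}.

\begin{theorem}\label{thm:blocks}
Let $B$ be a species of nonseparable graphs and $C$ the species of connected graphs with all blocks in $B$. Then
\[
 B=C\bigl(C^{\bullet\inv}\bigr)+XB'-X\qquad\text{and}\qquad \E(B')=X/C^{\bullet\inv}.
\]
\end{theorem}

Every cycle of a graph lies in one block, so a connected graph is bipartite exactly when its blocks are. We may thus take $B=\NBP$ and $C=\CBP$. Among the series $U^{[k]}$ and $V^{[k]}$ only $U$ itself involves $p_1$, so \eqref{eq:cbp} gives $Z_{\CBP^\bullet}=\frac12p_1\,\partial(\log U)/\partial p_1$. Taking cycle indices in Theorem~\ref{thm:blocks} now completes the proof of the theorem of Gainer-Dewar and Gessel.

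\begin{theorem}\label{thm:main}
Let $Q=\CBP^{\bullet\inv}$. The species of bipartite blocks is determined by
\begin{equation}\label{eq:main}
 \NBP=\CBP(Q)+X\cdot\NBP'-X,\qquad \NBP'=\Omega\Bigl(\frac XQ-1\Bigr).
\end{equation}
Explicitly, let $U$ and $W$ be as in Theorems~\ref{thm:bc} and~\ref{thm:cbp}, and let $q=Z_Q$, the unique series without constant term satisfying
\begin{equation}\label{eq:q}
 \Bigl(\frac{p_1}{2U}\,\frac{\partial U}{\partial p_1}\Bigr)\circ q=p_1.
\end{equation}
Then
\begin{equation}\label{eq:zn}
 Z_{\NBP}=\frac12\sum_{k\ \mathrm{odd}}\frac{\mu(k)}{k}\log\,(W\circ q)^{[k]}
 +p_1\sum_{k\ge1}\frac{\mu(k)}{k}\log\frac{p_k}{q^{[k]}}-p_1,
\end{equation}
and setting $p_k=x^k$ gives the generating function for unlabeled bipartite blocks.
\end{theorem}

In \cite{gg} the second equation of \eqref{eq:main} is written $\Omega(X/Q)$. The constant term must be removed before substituting, as is done in the program given there.

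\appendix
\section{Numerical results}
The following small computation is only an illustration. Through degree four, Theorems~\ref{thm:bc} and~\ref{thm:cbp} give
\begin{align*}
 U&=1+2p_1+(3p_1^2+p_2)+\bigl(\tfrac{13}3p_1^3+3p_1p_2+\tfrac23p_3\bigr)\\
  &\qquad+\bigl(\tfrac{27}4p_1^4+\tfrac{13}2p_1^2p_2+\tfrac54p_2^2+2p_1p_3+\tfrac12p_4\bigr)+\cdots,\\
 V&=1+2p_2+(4p_2^2+p_4)+\cdots,\\
 Z_{\CBP}&=p_1+\tfrac12(p_1^2+p_2)+\tfrac12(p_1^3+p_1p_2)
  +\bigl(\tfrac{19}{24}p_1^4+\tfrac34p_1^2p_2+\tfrac78p_2^2+\tfrac13p_1p_3+\tfrac14p_4\bigr)+\cdots.
\end{align*}
With $p_k=x^k$, equation \eqref{eq:q} becomes an equation for a series in one variable, with solution $q(x)=x-x^2-x^4+O(x^5)$. The first two terms of \eqref{eq:zn} become $x+O(x^5)$ and $x^2+x^4+O(x^5)$. The result is $x^2+x^4+O(x^5)$, which counts the edge and the $4$-cycle. This agrees with the table in \cite{gg}, which extends to $24$ vertices and also counts the one-vertex graph as a block.

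\end{document}
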